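\documentclass{amsproc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Nonregularity and homeomorphism type]{The Hawaiian earring group (with the quotient topology) is not regular, and its homeomorphism type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With the quotient topology from the space of based loops, the fundamental group of the Hawaiian earring is not regular, so it is not homeomorphic to any topological group. We identify it with an explicit space of sequences of finite sets. Up to homeomorphism, the same space is the fundamental group of every one-dimensional or planar Peano continuum which is not semilocally simply connected. Its inductive dimensions are infinite, while its dimension measured by cozero covers is one.
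\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a based space $(X,p)$ carries a natural topology \cite{Biss}. Give the space $L(X,p)$ of based loops the compact open topology, let $q:L(X,p)\to\pi_1(X,p)$ send a loop to its class, and call a set closed when its preimage under $q$ is closed. All fundamental groups below have this topology. Inversion, translations and change of base point along a path are homeomorphisms, and based maps induce continuous homomorphisms \cite{BF}.

Fabel \cite{F1} proved that for the Hawaiian earring $HE$ the map $q\times q$ is not a quotient map and multiplication in $G=\pi_1(HE)$ is discontinuous. Other examples of discontinuous multiplication appear in \cite{Br} and \cite{F2}. Fabel asked whether $G$ is regular, and what its inductive dimension is. Later Brazas and Fabel \cite{BF} asked whether the fundamental group of a compact metric space must be $T_4$ if it is $T_1$.

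We show that the Hausdorff space $G$ is not regular (Theorem \ref{nonreg}). This answers the first and third questions in the negative. It also strengthens the theorem of \cite{F1}, since no group operation at all can make $G$ a topological group.

The preprint \cite{F3} asserts the opposite, namely that $G$ is zero-dimensional and $T_4$, and conjectures that the fundamental group of every planar continuum is zero-dimensional. Our results contradict both statements. For this reason Theorem \ref{nonreg} is given a short direct proof, independent of the rest of the paper.

Our main result determines the space $G$ completely. Let $K$ be the set of sequences $A=(A_1,A_2,\dots)$ of finite subsets of $\mathbb N$. Give it the sequential topology in which $A^j\to A$ when, for each $i$, the sets $A^j_i$ converge pointwise to $A_i$ and have bounded size. If $X$ is a one-dimensional or planar Peano continuum, then $\pi_1(X,p)$ is either countable and discrete or homeomorphic to $K$ (Theorem \ref{main}). Thus the Hawaiian earring, the Sierpi\'nski carpet and the Menger curve have homeomorphic fundamental groups. In contrast, the abstract group determines the homotopy type of a one-dimensional Peano continuum \cite{Eda}.

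The model $K$ settles the question about dimension (Theorem \ref{dimension}). We also show that for locally path connected spaces which are planar, or metrizable and one-dimensional, multiplication is continuous only when the group is discrete (Theorem \ref{equiv}).

The commutators in Theorem \ref{nonreg}, and the use of oscillation to control them, come from \cite{F1}. For oscillation in one-dimensional and planar spaces see also \cite{CC} and \cite{Kent}. The closest precedent is Schr\"oder's theorem that the Kleene--Kreisel space $\mathbb N^{\mathbb N^{\mathbb N}}$ is not regular \cite{S1}. Our use of a retract of Erd\H os type follows \cite{S2}. Lemma \ref{unique} is in the spirit of the characterizations of $\mathbb Q^{\mathbb N}$ in \cite{vE} and of Erd\H os space in \cite{DvM}.

Some restriction on $X$ is necessary. The infinite torus is a Peano continuum whose fundamental group is the topological group $\mathbb Z^{\mathbb N}$. There are also one-dimensional planar continua, not locally connected, whose fundamental groups are nondiscrete free topological groups \cite{Br}. We leave open the problem of describing which Peano continua of higher dimension have regular fundamental group.

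\section{Nonregularity and implications}

Write $\mathbb N=\{1,2,\dots\}$ and $\omega=\{0,1,2,\dots\}$. Let $R_n\subset\mathbb R^2$ be the circle of radius $1/n$ with center $(1/n,0)$. The \textbf{Hawaiian earring} is $HE=\bigcup_n R_n$, based at the origin, and $G=\pi_1(HE,0)$. Let $x_n$ be the class of a loop running once around $R_n$.

The fundamental group $F_n$ of $Y_n=R_1\cup\dots\cup R_n$ is free on $x_1,\dots,x_n$. Collapsing the other circles induces a homomorphism $r_n:G\to F_n$. It is locally constant, because uniformly close loops in $Y_n$ are homotopic. We use the theorem that $g=h$ whenever $r_n(g)=r_n(h)$ for all $n$ \cite{MM}, \cite{dS}. In particular $G$ is Hausdorff.

For a path $\alpha$ in a metric space and $k\in\mathbb N$, the \textbf{oscillation number} $O_k(\alpha)$ is the largest number of closed intervals with disjoint interiors whose images under $\alpha$ have diameter greater than $2^{-k}$.

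\begin{remark}\label{osc}
The function $O_k$ is lower semicontinuous, is unchanged by reparametrization, and is bounded on each compact set of loops (by equicontinuity). If $\alpha$ can be cut into $m$ subpaths of diameter at most $2^{-k}$, then $O_k(\alpha)\le m$. Conversely, $\alpha$ can be cut into at most $O_k(\alpha)+1$ subpaths of diameter at most $2^{1-k}$. (Cut each time the diameter reaches $2^{1-k}$.)
\end{remark}

The number of letters $x_i^{\pm1}$ in the reduced word $r_n(g)$ is nondecreasing in $n$. Call its supremum the \textbf{letter count} $\ell_i(g)$.

\begin{remark}\label{letters}
If $2^{-k}<2/i$, then $\ell_i([\alpha])\le O_k(\alpha)$. Hence $\ell_i\circ q$ is finite and bounded on each compact set of loops. (Retract $\alpha$ into $Y_n$ and lift to the universal covering tree. The lift traverses each edge of the arc joining its endpoints. So $\alpha$ runs around $R_i$, on nonoverlapping intervals, once for each letter $x_i^{\pm1}$ of $r_n([\alpha])$.)
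\end{remark}

\begin{theorem}\label{nonreg}
The space $G$ is not regular. Consequently $G$ is not homeomorphic to any topological group, its standard multiplication is discontinuous, and $q\times q$ is not a quotient map.
\end{theorem}

\begin{proof}
Put $c(i,k)=x_{2i-1}x_{2k}x_{2i-1}^{-1}x_{2k}^{-1}$. For each sequence $\kappa$ of integers $1=k_0<k_1<k_2<\cdots$ let
\[
g_\kappa=c(1,k_1)^{k_0}\,c(2,k_2)^{k_1}\,c(3,k_3)^{k_2}\cdots .
\]
The $i$th factor uses only circles $R_n$ with $n\ge 2i-1$. So the infinite concatenation is a loop, the partial products converge to $g_\kappa$ in $G$, and $r_n(g_\kappa)$ depends only on $k_0,\dots,k_n$. Let $C$ be the set of all $g_\kappa$.

Deleting all letters except $x_{2i-1}$ and $x_{2k_i}$ from $g_\kappa$ leaves $c(i,k_i)^{k_{i-1}}$. Therefore
\begin{equation}\label{count}
\ell_{2i-1}(g_\kappa)\ge 2k_{i-1}\qquad(i\ge1).
\end{equation}
In particular $1\notin C$.

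To see that $C$ is closed, suppose $\alpha_j\to\alpha$ uniformly and $[\alpha_j]=g_{\kappa^j}$. By \eqref{count} and Remark \ref{letters}, each coordinate of $\kappa^j$ is bounded as $j$ varies. Passing to a subsequence, assume $\kappa^j$ converges coordinatewise to $\kappa$. For each $n$ and all large $j$,
\[
r_n([\alpha])=r_n([\alpha_j])=r_n(g_{\kappa^j})=r_n(g_\kappa).
\]
Thus $[\alpha]=g_\kappa$, and $q^{-1}(C)$ is closed.

Now let $V$ be any open neighborhood of $1$. For fixed $h\in G$, $i$ and $m$, we have $h\,c(i,k)^m\to h$ as $k\to\infty$. Indeed, the evident loops converge uniformly to a loop representing $h(x_{2i-1}x_{2i-1}^{-1})^m=h$. Starting with $h_0=1$, we can therefore choose $k_i>k_{i-1}$ recursively so that
\[
h_i=h_{i-1}\,c(i,k_i)^{k_{i-1}}\in V.
\]
Then $h_i\to g_\kappa$, so $\overline V$ meets $C$. Hence $1$ and $C$ have no disjoint neighborhoods.

Every topological group is regular. Since inversion in $G$ is continuous, multiplication is not. If $q\times q$ were a quotient map, the continuity of concatenation would make multiplication continuous.
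\end{proof}

\section{Main result and implications}

Let $Z$ be a nonempty zero-dimensional separable metrizable space, and let $\phi=(\phi_1,\phi_2,\dots)$ be a sequence of lower semicontinuous functions $Z\to\omega$. A sequence in $Z$ is \textbf{bounded} if each $\phi_i$ is bounded on it. We call $\phi$ a \textbf{gauge} if every bounded sequence has a convergent subsequence. In that case $Z_\phi$ denotes the set $Z$ with the following finer topology: a set is closed if it contains the limit of each of its bounded $Z$-convergent sequences.

Write $\phi^n=(\phi_1,\dots,\phi_n)$. The gauge is \textbf{full} if for all $z\in Z$, $n\in\mathbb N$ and $b\in\omega^n$, every $Z$-neighborhood of $z$ contains a point $y$ with $\phi^n(y)=\phi^n(z)+b$.

\begin{remark}\label{conv}
A sequence converges in $Z_\phi$ if and only if it is bounded and converges in $Z$. (If $\phi_i(z_j)\to\infty$, every subset of $\{z_j\}$ is closed in $Z_\phi$, so $z_j$ does not converge.) The space $Z_\phi$ is sequential, so sequentially continuous maps on it are continuous. A gauge restricts to a gauge on any nonempty closed subset of $Z_\phi$.
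\end{remark}

\begin{remark}\label{prod}
If $\phi$ and $\psi$ are gauges on $Z$ and $Z'$, the functions $\phi_i(z)+\psi_i(z')$ form a gauge $\phi+\psi$ on $Z\times Z'$. A sequence converges in $(Z\times Z')_{\phi+\psi}$ exactly when its coordinates converge in $Z_\phi$ and $Z'_\psi$. If $\psi$ is full, so is $\phi+\psi$. (Vary only the second coordinate.)
\end{remark}

Let $Z_0\subset 2^{\mathbb N\times\mathbb N}$ consist of the sets $A$ whose rows $A_i=\{k:(i,k)\in A\}$ are all finite, with the product topology. The functions $A\mapsto|A_i|$ form a gauge. It is full, since we may add far away points to any row. The resulting space is the \textbf{model} $K$ of the introduction.

\begin{lemma}\label{unique}
If $\phi$ is a full gauge on $Z$, then $Z_\phi$ is homeomorphic to $K$. If $\phi$ is any gauge, then $Z_\phi$ is homeomorphic to a retract of $K$.
\end{lemma}

\begin{proof}
The second statement follows from the first and Remark \ref{prod}, with $Z'=Z_0$. So assume $\phi$ is full. Until the last sentence of the proof, topological terms refer to the metrizable topologies.

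Embed $Z$ in $2^{\mathbb N}$ with its usual ultrametric. For nonempty $V\subset Z$ put $\mu_i(V)=\min_V\phi_i$ and $\mu^n=(\mu_1,\dots,\mu_n)$. An \textbf{$n$-cell} is a nonempty clopen set $V$ containing a point $z$ with $\phi^n(z)=\mu^n(V)$. Every nonempty clopen set is a $0$-cell. By lower semicontinuity, each small enough clopen neighborhood $V$ of a point $z$ is an $n$-cell with $\mu^n(V)=\phi^n(z)$.

We claim that each $n$-cell $V$ can be partitioned into countably many $(n+1)$-cells $W$ of diameter at most $2^{-n}$, in such a way that $\mu^n(W)-\mu^n(V)$ takes every value in $\omega^n$ infinitely often.

The set $L=\{z\in V:\phi^n(z)=\mu^n(V)\}$ is closed and nonempty. By fullness, each closed set $\{z\in L:\phi_{n+1}(z)\le m\}$ has empty interior in $L$. By Baire's theorem $L$ is not compact, so it contains a sequence $y_j$ with no cluster point. Let $b_j$ list each element of $\omega^n$ infinitely often. Choose $z_j\in V$ within $2^{-j}$ of $y_j$, with $\phi^n(z_j)=\mu^n(V)+b_j$. This sequence also has no cluster point, so each of its terms is repeated only finitely often. Discard the repetitions.

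Choose pairwise disjoint $(n+1)$-cells $W_j\subset V$ of diameter at most $2^{-n-j}$, with $z_j\in W_j$ and $\mu^{n+1}(W_j)=\phi^{n+1}(z_j)$. They form a locally finite family, so $V\setminus\bigcup_j W_j$ is clopen. This set is covered by the balls inside it which are $(n+1)$-cells of diameter at most $2^{-n}$. Two balls are nested or disjoint, and each lies in only finitely many others. Hence the maximal such balls complete the partition, proving the claim.

Now let $\phi'$ be a full gauge on another space $Z'$, and use the same notation there. Starting with $\mathcal P_0=\{Z\}$ and $\mathcal P'_0=\{Z'\}$, the claim gives successively finer partitions $\mathcal P_n$ and $\mathcal P_n'$ into $n$-cells. It also gives bijections $V\mapsto V'$ between them which respect inclusion and satisfy
\[
\mu^n(W)-\mu^n(V)=\mu^n(W')-\mu^n(V')
\]
whenever $W\in\mathcal P_{n+1}$ lies in $V\in\mathcal P_n$. For a chain $V_0\supset V_1\supset\cdots$ with $V_n\in\mathcal P_n$, summing these equations yields
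\begin{equation}\label{match}
\mu_i(V_n)-\mu_i(V_i)=\mu_i(V_n')-\mu_i(V_i')\qquad(n\ge i).
\end{equation}

Such a chain has nonempty intersection if and only if $\sup_n\mu_i(V_n)<\infty$ for every $i$. Necessity is clear. For sufficiency choose $z_n\in V_n$ with $\phi^n(z_n)=\mu^n(V_n)$. This sequence is bounded, so it has a cluster point, which lies in every $V_n$. The intersection is then a single point $z$, and $\phi_i(z)=\lim_n\mu_i(V_n)$ by lower semicontinuity.

By \eqref{match}, corresponding chains are simultaneously empty or nonempty in the limit. We obtain a bijection $h:Z\to Z'$ with $h(V)=V'$ for all $V$ in our partitions. It is a homeomorphism, since these cells form bases. Moreover
\[
\phi_i'(h(z))-\phi_i(z)=\mu_i(V_i')-\mu_i(V_i)
\]
is a locally constant function of $z$. Thus $h$ and $h^{-1}$ preserve bounded convergent sequences, and $h:Z_\phi\to Z'_{\phi'}$ is a homeomorphism.
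\end{proof}

To put gauges on fundamental groups we use a classical reparametrization.

\begin{remark}\label{ascoli}
Suppose each $O_k$ is bounded on a sequence $\alpha_j$ of based loops in a compact metric space. Then, after reparametrization, a subsequence converges uniformly. (Cut $\alpha_j$ into at most $m_k$ subpaths of diameter at most $2^{1-k}$, where $m_k$ is independent of $j$. Let $\sigma_{j,k}$ be an increasing homeomorphism of $[0,1]$ which gives their domains equal length, and put $\sigma_j=\sum_k2^{-k}\sigma_{j,k}$. Then $\alpha_j\sigma_j^{-1}$ maps every interval shorter than $2^{-k}/m_k$ to a set of diameter at most $2^{2-k}$. Apply the Arzel\`a--Ascoli theorem.)
\end{remark}

\begin{lemma}\label{gauge}
Let $X$ be a compact metrizable space with $\dim X\le1$ or $X\subset\mathbb R^2$. Then $\pi_1(X,p)$ has the form $Z_\phi$ for some gauge $\phi$, and its multiplication is sequentially continuous. For $X=HE$ the gauge can be chosen full.
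\end{lemma}

\begin{proof}
We will write $X=\bigcap_n P_n$, where $P_1\supset P_2\supset\cdots$ are compact metric ANRs. Each group $\pi_1(P_n,p)$ is countable, and uniformly close loops in $P_n$ are homotopic. The inverse limit of these groups is the first shape group of $X$. The natural homomorphism from $\pi_1(X,p)$ to it is injective, by \cite{EK} if $\dim X\le1$ and by \cite{FZ} if $X$ is planar.

We will also choose a loop in each class of $\pi_1(P_n,p)$. For $g\in\pi_1(X,p)$, let $\gamma_n(g)$ be the loop chosen for the image of $g$. The choices will satisfy:

\smallskip
$(*)$ For each $k$, the numbers $O_k(\gamma_n([\alpha]))$ are bounded as $n$ ranges over $\mathbb N$ and $\alpha$ ranges over any compact subset of $L(X,p)$.
\smallskip

\emph{The one-dimensional case.} By Freudenthal's theorem \cite[\S1.13]{Eng}, $X$ is an inverse limit of finite graphs $\Gamma_j\subset[0,1]^3$, with bonding maps $f_j:\Gamma_{j+1}\to\Gamma_j$. Give $([0,1]^3)^{\mathbb N}$ the metric $\sum_j2^{-j}|y_j-y_j'|$, and let
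\[
P_n=\{y: y_n\in\Gamma_n\text{ and }y_j=f_j(y_{j+1})\text{ for }j<n\}.
\]
This is a product of $\Gamma_n$ and a Hilbert cube. In each class choose a loop whose coordinates after the $n$th are constant, and whose $n$th coordinate lifts to an injective or constant path in the universal covering tree of $\Gamma_n$.

The lifted $n$th coordinate of any homotopic loop $\alpha$ visits the points of this path, and its first visits occur in order. At these times the first $n$ coordinates of the two loops agree. Hence $O_k(\gamma_n([\alpha]))\le O_k(\alpha)$, which gives $(*)$.

\emph{The planar case.} Use the maximum metric and assume $p=0$. Let $P_n$ be the union of the closed squares of the grid $2^{-n}\mathbb Z^2$ which meet $X$. In each class choose a shortest edge loop.

Every vertex link is a subgraph of a $4$-cycle, so the universal cover of the component of $p$ is a CAT(0) square complex. Its hyperplanes are the components of the preimages of the horizontal and vertical midlines of the grid. Each hyperplane separates the complex into two components, and a shortest edge path crosses it at most once \cite[\S4]{Sag}.

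Let $n\ge k+2$, and suppose $\gamma=\gamma_n([\alpha])$ has $m$ nonoverlapping subpaths of diameter greater than $2^{-k}$. At least $m/2$ of them have extent greater than $2^{-k}$ in the same coordinate. Each of these crosses, at interior times, two midlines perpendicular to that coordinate axis and more than $2^{-k-1}$ apart.

The lift of $\gamma$ thus crosses corresponding hyperplanes $H_1,\dots,H_{2s}$ in this order, where $s\ge m/2$. They are distinct and parallel, hence disjoint. Each separates the endpoints of the lift, and $H_l$ separates the initial point from $H_{l+1}$. So the lift of $\alpha$ meets them all, and its first visits occur in the same order. This proves $O_k(\gamma)\le2O_{k+1}(\alpha)$. For each of the finitely many $n<k+2$, a compact set of loops meets only finitely many classes of $\pi_1(P_n,p)$. So $(*)$ holds.

\emph{The gauge.} Let $Z$ be the set $\pi_1(X,p)$, topologized as a subspace of the product of the discrete groups $\pi_1(P_n,p)$. Put
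\[
\phi_k(g)=\sup_nO_k(\gamma_n(g)).
\]
This is finite by $(*)$, and lower semicontinuous as a supremum of locally constant functions. Also by $(*)$:

\smallskip
(a) If $\alpha_j\to\alpha$ uniformly, then $[\alpha_j]$ is bounded and converges to $[\alpha]$ in $Z$.
\smallskip

Fix $g$. By Remark \ref{ascoli}, a reparametrized subsequence of $\gamma_n(g)$ converges to a loop $\alpha$, which lies in $X$. In each $P_m$ the loop $\alpha$ is homotopic to the late terms of this subsequence. By injectivity $[\alpha]=g$. By Remark \ref{osc}, $O_k(\alpha)\le\phi_k(g)$ for all $k$. Applying Remark \ref{ascoli} to these representatives gives:

\smallskip
(b) Every bounded sequence has a subsequence represented by uniformly convergent loops in $X$.
\smallskip

Together (a) and (b) show that $\phi$ is a gauge, and that a set is closed in $Z_\phi$ exactly when its preimage under $q$ is closed. If $g_j\to g$ and $h_j\to h$ in $Z_\phi$, then (b) shows that every subsequence of $g_jh_j$ has a further subsequence converging to $gh$. Hence $g_jh_j\to gh$.

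\emph{The earring.} Here we may instead let $P_n$ be the union of $Y_n$ and the disk bounded by $R_{n+1}$. Let $\gamma_n(g)$ spell the reduced word $r_n(g)$, running around each circle at constant speed.

Given $k$, choose $N$ with $2/(N+1)\le2^{-k}$. Cut each letter of index at most $N$ into a fixed number of short arcs, and leave the stretches between these letters uncut. Remark \ref{osc} gives a constant $c_k$ with
\[
O_k(\gamma_n(g))\le c_k\bigl(1+\ell_1(g)+\dots+\ell_N(g)\bigr).
\]
With Remark \ref{letters} this proves $(*)$. Conversely $\ell_i\le\phi_k$ when $2^{-k}<2/i$. So the lower semicontinuous functions $\psi_i=\lfloor\ell_i/2\rfloor$ have the same bounded sequences as $\phi$, and $G=Z_\psi$.

Given $g$ and $b\in\omega^n$, take any $N\ge n$ so large that $w=r_N(g)$ contains $\ell_i(g)$ letters $x_i^{\pm1}$ for each $i\le n$. The word
\[
y=w\prod_{i\le n}(x_{N+1}x_ix_{N+1}x_i^{-1})^{b_i}
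\]
is reduced, $r_N(y)=r_N(g)$, and $\psi^n(y)=\psi^n(g)+b$. Thus $\psi$ is full.
\end{proof}

The last ingredient exhibits $G$ as a retract of other fundamental groups.

\begin{lemma}\label{dominate}
Let $X$ be a locally path connected metric space with $\dim X\le1$ or $X\subset\mathbb R^2$. Suppose every neighborhood of $p$ contains a loop which is essential in $X$. Then there are based maps $f:HE\to X$ and $\rho:X\to HE$ with $\rho_*f_*=\mathrm{id}_G$.
\end{lemma}

\begin{proof}
We construct the following recursively:
\begin{itemize}
\item finite graphs $\{p\}=W_0\subset W_1\subset\cdots$ in $X$;
\item pairwise disjoint closed sets $S_n\subset X\setminus W_{n-1}$;
\item maps $\rho_n:X\to R_n$ which equal $0$ off $S_n$;
\item based loops $\alpha_n$ in $W_n\setminus(S_1\cup\dots\cup S_{n-1})$, of diameter at most $1/n$, such that $\rho_n\alpha_n$ has degree one.
\end{itemize}
This suffices. The sum $\rho=\sum_n\rho_n$ converges uniformly to a map into $HE$. Let $f$ map $R_n$ along $\alpha_n$. Since $\alpha_n$ misses $S_m$ for $m\ne n$, the composite $\rho f$ maps each $R_n$ to itself with degree one. The based homotopies in the circles combine to a homotopy from $\rho f$ to the identity.

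At step $n$ choose an open neighborhood $B$ of $p$, of diameter at most $1/n$, which misses $S_1,\dots,S_{n-1}$. Choose a finite tree $T\subset W_{n-1}\cap B$ which is a neighborhood of $p$ in $W_{n-1}$. Choose a path connected open neighborhood $U\subset B$ of $p$ with $U\cap W_{n-1}\subset T$. We first find $S_n\subset U\setminus W_{n-1}$, the map $\rho_n$, and a simple closed curve $J\subset U$ on which $\rho_n$ has degree $\pm1$.

Suppose $\dim X\le1$. The image of an essential loop in $U$ is a Peano continuum. It is not a dendrite, so it contains a simple closed curve $J$. As $J\not\subset T$, there is an arc $I\subset J\setminus W_{n-1}$. Let $S_n\subset U\setminus W_{n-1}$ be a closed neighborhood of $I$. On the closed set $J\cup(X\setminus\operatorname{int}S_n)$, let $\rho_n$ wrap $I$ once around $R_n$ and send everything else to $0$. Since $\dim X\le1$, maps from closed subsets to a circle extend over $X$ \cite[\S3.2]{Eng}.

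Suppose instead $X\subset\mathbb C$, and let $Y$ be the image of a small essential loop near $p$. Filling in the bounded complementary domains of $Y$ gives a nonseparating planar Peano continuum. This is an absolute retract, so it is not contained in $X$. Thus $Y$ separates some point outside $X$ from $\infty$, and since $Y$ is a Peano continuum, some simple closed curve in $Y$ does so too. (For these classical facts see \cite[\S61]{Kur}.) We obtain simple closed curves $J_k\subset X$ shrinking to $p$, and points $z_k\notin X$ inside $J_k$.

Finite graphs in the plane are tame. Hence $p$ has an open neighborhood $D\subset\mathbb C$ such that $D\cap X\subset U$ and $D\setminus W_{n-1}$ has finitely many components. One component $\Omega$ contains $z_k$ for infinitely many $k$. Choose $z_j,z_k\in\Omega$ such that $J=J_k$ lies in $U$ and $z_j$ is outside $J$. Join $z_j$ to $z_k$ by an arc $\Lambda\subset\Omega$, and let $S\subset\Omega$ be a compact neighborhood of $\Lambda$.

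The function $u(z)=(z-z_k)/(z-z_j)$ has a continuous argument $\theta$ off $\Lambda$. Choose a continuous function $\chi$ equal to $0$ near $\Lambda$ and to $1$ off $S$. Identify $(R_n,0)$ with the unit circle based at $1$, and put
\[
\rho_n=\frac{u}{|u|}\,e^{-i\chi\theta},\qquad S_n=S\cap X,
\]
where $\chi\theta$ is taken to be $0$ on $\Lambda$. The degree of $\rho_n$ on a loop is the difference of its winding numbers about $z_k$ and $z_j$. It is therefore $\pm1$ on $J$, and $0$ or $\pm1$ on every simple closed curve.

We finish both cases together. If $J$ misses $W_{n-1}$, join $T$ to $J$ by an arc $A\subset U$ which meets $W_{n-1}\cup J$ only at its ends. Let $W_n=W_{n-1}\cup A\cup J$. Let $\alpha_n$ run through $T$ and $A$, around $J$, and back.

Otherwise, only finitely many components of $J\setminus T$ meet $S_n$, and the degree of $\rho_n$ on $J$ is the sum of its degrees on them. One such open arc $A$ has degree $\pm1$. In the first case it is the one containing $I$. In the second case this holds because each of the arcs closes up in $T$ to a simple closed curve. Let $W_n=W_{n-1}\cup A$, and let $\alpha_n$ run through $T$, along $A$, and back through $T$.

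In either event $\alpha_n$ lies in $B$. Reversing it if necessary completes step $n$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{main}
Let $X$ be a one-dimensional or planar Peano continuum. If $X$ is semilocally simply connected, then $\pi_1(X,p)$ is countable and discrete. Otherwise $\pi_1(X,p)$ is homeomorphic to $K$. In particular $G$ is homeomorphic to $K$. Moreover, the fundamental group of every one-dimensional or planar compact metric space is homeomorphic to a retract of $G$.
\end{theorem}

\begin{proof}
The statements about $G$ follow from Lemmas \ref{unique} and \ref{gauge}.

A locally path connected, semilocally simply connected space has discrete fundamental group \cite{CM}. Here the group is also separable, as an image of $L(X,p)$, and hence countable.

In the remaining case, move the base point so that Lemma \ref{dominate} applies. By Lemma \ref{gauge}, write $\pi_1(X,p)=Z_\phi$ and $G=Z'_\psi$ with $\psi$ full. The kernel $H$ of $\rho_*$ is closed in $Z_\phi$, so $\phi$ restricts to a gauge on $H$. Consider
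\[
(H\times Z')_{\phi+\psi}\longrightarrow\pi_1(X,p),\qquad(h,g)\longmapsto h\,f_*(g).
\]
This is a bijection, with inverse $y\mapsto\bigl(y\,f_*(\rho_*(y))^{-1},\rho_*(y)\bigr)$. Multiplication is sequentially continuous, so both maps are sequentially continuous, and hence continuous. By Remark \ref{prod} the gauge $\phi+\psi$ is full. Lemma \ref{unique} completes the proof.
\end{proof}

We turn to dimension. The small and large inductive dimensions $\ind$ and $\Ind$ are given by the usual recursions on boundaries of neighborhoods, with no separation axiom imposed. The covering dimension $\dim$ is defined using finite open covers and refinements. The \textbf{cozero dimension} $\dim_0$ is defined in the same way using cozero sets.

We will use the following theorem of Oversteegen and Tymchatyn \cite{OT}, in the form given in \cite{DvM}. If each point of a separable metric space has a neighborhood base consisting of intersections of clopen sets, then the space has dimension at most one.

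\begin{theorem}\label{dimension}
There are pairwise disjoint closed sets $C_1,C_2,\dots\subset G$ such that $\overline V\cap C_m$ contains a closed copy of $G$ for every $m$ and every nonempty open set $V$. Moreover
\[
\ind G=\Ind G=\dim G=\infty\qquad\text{and}\qquad\dim_0G=1.
\]
\end{theorem}

\begin{proof}
We work in $K$. Choose pairwise disjoint infinite sets $I_m\subset\mathbb N$ and let
\[
C_m=\bigl\{A: |A_2|\in I_m\text{ and }A_{2i}\subset\{1,\dots,|A_{2i+2}|\}\text{ for all }i\ge1\bigr\}.
\]
Along a convergent sequence in $C_m$ the size of each row is bounded. Each even row then stays in a fixed finite set, and so is eventually constant. Thus the sets $C_m$ are closed, and they are clearly disjoint.

Let $V$ be open and $A\in V$. For any $A'\in K$ and any $i$, we have $A'\cup\{(i,k)\}\to A'$ as $k\to\infty$. We can therefore choose distinct points $e_1,e_2,\ldots\notin A$, infinitely many in each row, such that $A\cup F\in V$ for every finite subset $F$ of $\Sigma=\{e_1,e_2,\dots\}$. Indeed, each step imposes only finitely many conditions. Taking limits,
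\[
A\cup B\in\overline V\qquad\text{whenever }B\in K\text{ and }B\subset\Sigma.
\]
Choosing rows $2,4,6,\dots$ in turn, we find such a set $B$, with empty odd rows, for which $A\cup B\in C_m$. Let $B'\in K$ range over the subsets of the odd rows of $\Sigma$. The sets $A\cup B\cup B'$ form a closed copy of $K$ in $\overline V\cap C_m$.

Suppose $\ind K$ is finite. Then some nonempty open set $V\subset K\setminus C_1$ has $\ind\partial V<\ind K$. But $\partial V\supset\overline V\cap C_1$ contains a copy of $K$, and $\ind$ is monotone for subspaces. This contradiction shows $\ind K=\infty$. Points are closed, so also $\Ind K=\infty$.

Every open set containing some $C_m$ meets the closure of every nonempty open set, and so is dense. Fix $n$ and cover $K$ by the sets
\[
U_m=K\setminus\bigcup_{l\le n,\ l\ne m}C_l\qquad(1\le m\le n).
\]
Given an open refinement, assign each member to one $U_m$ containing it. Let $V_m$ be the union of the members assigned to $U_m$. Then $C_m\subset V_m$, so the dense open sets $V_1,\dots,V_n$ have a common point. Hence $\dim K\ge n-1$ for every $n$.

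Next we show $\dim_0K\le1$. A finite cozero cover has the form $\{f_s>0\}$, $1\le s\le m$, for a continuous map $f=(f_1,\dots,f_m):K\to[0,1]^m$. Put $t_l(A)=A\cap\{1,\dots,l\}^2$. Let $d$ be a metric for $Z_0$, and define a new metric by
\[
\delta(A,B)=d(A,B)+\sup_l|f(t_lA)-f(t_lB)|.
\]
Suppose $A^j\to A$ in $K$. For fixed $l$ we have $t_lA^j=t_lA$ eventually. If $l_j\to\infty$, then both $t_{l_j}A^j$ and $t_{l_j}A$ converge to $A$ in $K$. It follows that $\delta(A^j,A)\to0$. So the identity $K\to(K,\delta)$ is continuous, and $(K,\delta)$ is separable because the finite sets are dense in $K$.

The function $\delta(A,\cdot)$ is lower semicontinuous on $Z_0$. Thus closed $\delta$-balls are closed in $Z_0$, and so are intersections of clopen sets. By the theorem quoted above, $\dim(K,\delta)\le1$. Since $|f(A)-f(B)|\le\delta(A,B)$, our cover is $\delta$-open. It therefore has a finite $\delta$-open refinement in which each point lies in at most two members. These members are cozero sets of $K$.

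For the lower bound let $E\subset2^{\mathbb N}$ consist of the sets $S$ with $\|S\|=\sum_{k\in S}1/k<\infty$. Let $\phi_i(S)$ be the least $m\in\omega$ with $\|S\setminus\{1,\dots,m\}\|\le1/i$. These functions are lower semicontinuous, and a sequence is bounded exactly when its tails are uniformly small. So $\phi$ is a gauge, and $E_\phi$ has the topology of the metric $\|S\triangle S'\|$. By Lemma \ref{unique} we may regard $E_\phi$ as a retract of $K$.

Suppose $\dim_0K=0$. Pull back the cover of $E_\phi$ by $\{\|S\|<1\}$ and $\{\|S\|>0\}$ to $K$, and take a disjoint open refinement. This yields a clopen set $U\subset E_\phi$ which contains the point $\emptyset$ and on which $\|S\|<1$. We now use the argument of Erd\H os \cite{Er}. Put $S^0=\emptyset$. Let $S^k=S^{k-1}\cup\{k\}$ if this set is in $U$, and let $S^k=S^{k-1}$ otherwise. Then $S=\bigcup_kS^k$ has $\|S\|\le1$, and $S^k\to S$, so $S\in U$. The harmonic series diverges, so infinitely many $k$ were rejected. Along these $k$, the sets $S^{k-1}\cup\{k\}$ lie outside $U$ and converge to $S$. This is a contradiction.
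\end{proof}

Finally, the dichotomy does not require compactness.

\begin{theorem}\label{equiv}
Let $X$ be a connected, locally path connected metrizable space with $\dim X\le1$ or $X\subset\mathbb R^2$. The following are equivalent.
\begin{enumerate}
\item $X$ is semilocally simply connected.
\item $\pi_1(X,p)$ is discrete.
\item $q\times q$ is a quotient map.
\item Multiplication in $\pi_1(X,p)$ is continuous.
\item $\pi_1(X,p)$ is regular.
\item $\ind\pi_1(X,p)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2) by \cite{CM}. If (2) holds, then (6) holds, and $q$ is open, which gives (3). As in Theorem \ref{nonreg}, (3) implies (4) and (4) implies (5). If (1) fails, Lemma \ref{dominate} and a change of base point embed $G$ in $\pi_1(X,p)$ as a retract. Then (5) fails by Theorem \ref{nonreg}, and (6) fails by Theorem \ref{dimension}.
\end{proof}

\end{document}
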